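\documentclass[12pt]{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\AAA}{\mathcal A}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\SSS}{\mathcal S}
\newcommand{\HH}{\mathcal H}
\newcommand{\ZC}{\mathcal Z}
\newcommand{\tx}{\widetilde x}
\newcommand{\ty}{\widetilde y}
\newcommand{\ta}{\widetilde a}
\newcommand{\wt}{\operatorname{wt}}

\title[Spherical functions with complex labels]
{Macdonald-Koornwinder polynomials as vector valued spherical functions
with complex labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
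We realize the Macdonald-Koornwinder polynomials as vector valued spherical
functions on $U_q(\mathfrak{gl}(2n))$ with all five coupling parameters
continuous. We determine all ground states, and we characterize the polynomial
spherical functions by the location of their poles.
\end{abstract}

\maketitle

\section*{Introduction}

Etingof and Kirillov \cite{EK} obtained the Macdonald polynomials of type $A$
from traces of intertwiners for quantum groups. Finite dimensional modules give
a discrete set of values of the coupling parameter, and Verma modules give
generic values. For Koornwinder's \cite{K} polynomials $P_\mu(u;a,b,c,d;q^2,t)$
the finite dimensional half of this picture is the main theorem of Oblomkov and
Stokman \cite{OS}, which builds on the zonal case \cite{NDS} and on the
classical case \cite{O}. It expresses the spherical functions of certain types
for the quantum analogue of
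$(\mathfrak{gl}(2n),\mathfrak{gl}(n)\times\mathfrak{gl}(n))$ as an explicit
ground state times $P_\mu$. The types carry three integer labels, and
accordingly $ab$, $cd$ and $t$ have to be positive integral powers of $q^2$.

Later work has enlarged the class of symmetric pairs and of types. We mention
Letzter \cite{L} for zonal spherical functions, Meereboer \cite{M} and
Schl\"osser \cite{Sc} for one-dimensional types, and \cite{MS} for matrix valued
spherical functions. These papers use finite dimensional modules, and the
discrete restrictions remain; see the list of realized parameters in
\cite[\S 9]{Sc}. In rank one, eigenfunctions of the Askey-Wilson operator with
continuous parameters were obtained from principal series representations by
Stokman \cite{St} and van de Bult \cite{vdB}.

In this paper we remove the integrality conditions in every rank. The labels are
arbitrary complex numbers, so that $(a,b,c,d,t)$ is an arbitrary point of
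$(\CC^*)^5$, and $q$ is any nonzero complex number which is not a root of unity.
The spherical functions become matrix coefficients of modules in category
$\mathcal O$. We show that the formula for the ground state and the
identification with $P_\mu$ persist without any genericity assumption, and we
find the exact set of parameters for which the elementary spherical functions
are separated by the center.

Once finite dimensionality is dropped, one needs another principle to single out
the polynomials among all spherical functions. We give two. The first is
algebraic. We call a spherical function a ground state if its multiples by zonal
spherical functions form a module over the center. For all parameters we show
that there are at most sixteen ground states up to trivial factors, and that each
is an explicit product. The second is analytic. For $|q|<1$, and outside an
explicit family of hypersurfaces, the polynomial spherical functions are exactly
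the Casimir-finite ones with prescribed poles. Examples show that exceptional
parameters do occur here, and that the modules cannot always be taken to be
simple highest weight modules.

The theorem of \cite{OS} is an input to our proofs. The passage to complex labels
is by Zariski density, following the idea of \cite{EK}. Formal spherical
functions of Verma modules were studied for $q=1$ by Stokman and Reshetikhin
\cite{SR}, and the series which they produce here are the Harish-Chandra series
of \cite{LS}. The parameter symmetries of the Koornwinder operator used in \S 4
are of a known kind, see \cite{KM} for rank one and \cite{AN} for the elliptic
level. What we add there is that they account for all ground states.

The paper is organized as follows. The definitions and the results are stated in
\S 1. In \S 2 we show that a spherical function is determined by its radial part,
and we carry out the interpolation. Matrix coefficients and zonal spherical
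functions are treated in \S 3. In \S 4 we classify the ground states and identify
the polynomials. The analytic characterization is proved in \S 5.

\section{Formulation of the main results}

Fix $n\geq1$ and a number $q=e^h\in\CC^*$ which is not a root of unity. We put
$p=q^2$, $q^x=e^{hx}$ and $[x]=(q^x-q^{-x})/(q-q^{-1})$.

\subsection{Macdonald-Koornwinder polynomials.}
Let $\beta_i=\epsilon_i-\epsilon_{i+1}$ ($i<n$) and $\beta_n=\epsilon_n$. For
$\xi,\xi'\in\CC^n$ we write $\xi'\leq\xi$ if
$\xi-\xi'\in\sum_i\ZZ_{\geq0}\beta_i$. Put $w_i=u^{-\beta_i}$, and let $\SSS$ be
the algebra of finite sums of formal series $u^\xi g$ with $\xi\in\CC^n$ and
$g\in\CC[[w]]=\CC[[w_1,\dots,w_n]]$. Order $\CC^n$ lexicographically, real parts
first. Then every nonzero element of $\SSS$ has a leading exponent, and $\SSS$ is
a domain. We define $T_iu^\xi=p^{\xi_i}u^\xi$. The symbol $(x;p)_\infty$ denotes
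the power series with constant term $1$ satisfying
$(x;p)_\infty=(1-x)(px;p)_\infty$; for $|p|<1$ it is the usual infinite product.
Several arguments separated by commas stand for a product.

Let $W=S_n\ltimes\{\pm1\}^n$ and $\PP=\CC[u^{\pm1}]^W$. The orbit sums $m_\mu$,
with $\mu$ in the set $\Lambda_n^+$ of partitions of length $\leq n$, form a basis
of $\PP$. Given $(a_1,a_2,a_3,a_4)=(a,b,c,d)$ and $t$ in $\CC^*$, and a square
root $\ta$ of $abcd/p$, put
\begin{align*}
N_i(u)&=\ta^{-1}t^{1-n}\prod_{k=1}^4(1-a_ku_i)
\prod_{j\neq i}(1-tu_iu_j)(1-tu_i/u_j),\\
D_i(u)&=(1-u_i^2)(1-pu_i^2)\prod_{j\neq i}(1-u_iu_j)(1-u_i/u_j),
\end{align*}
and $A_i^\pm=N_i(u^{\pm1})/D_i(u^{\pm1})$. Koornwinder's operator is
\[
\LL=\sum_{i=1}^n\bigl(A_i^+T_i+A_i^-T_i^{-1}\bigr)+A^0,\qquad
A^0=\sum_{i=1}^n\bigl(\ta t^{n-i}+\ta^{-1}t^{i-n}-A_i^+-A_i^-\bigr).
\]
The function $A_i^\pm$ expands in $\CC[[w]]$ with constant term
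$(\ta t^{n-i})^{\pm1}$. So $\LL$ acts on $\SSS$, and $A^0$ has constant term zero.

By \cite{K}, $\LL m_\mu$ is a combination of the $m_\nu$ with $\nu\leq\mu$. The
coefficient of $m_\mu$ is $\sum_i(s_i+s_i^{-1})$ with $s_i=\ta t^{n-i}p^{\mu_i}$.
For generic parameters there is therefore a unique eigenfunction
\[
P_\mu=P_\mu(u;a,b,c,d;p,t)=m_\mu+\sum_{\nu<\mu}c_{\mu\nu}m_\nu .
\]
The $c_{\mu\nu}$ are rational in $a,b,c,d,t$, and we say that $P_\mu$ is
\emph{defined} at a point where none of them has a pole. For $0<p,t<1$ and
$a,b,c,d\in(-1,1)$ these are the orthogonal polynomials of \cite{K}.

\subsection{The quantum symmetric pairs.}
We use the conventions of \cite[\S 1.2]{OS} for the Hopf algebra
$U=U_q(\mathfrak{gl}(2n))$. Its generators are $K_i^{\pm1}$ ($1\leq i\leq2n$) and
$x_j,y_j$ ($1\leq j<2n$). The elements $x_j$ and $y_j$ have weights
$\pm\alpha_j=\pm(\epsilon_j-\epsilon_{j+1})$ and satisfy the Serre relations and
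\[
[x_i,y_j]=\delta_{i,j}\frac{K^{\alpha_j}-K^{-\alpha_j}}{q-q^{-1}},
\]
where $K^\lambda=\prod_iK_i^{\lambda_i}$. The $K_i$ are group-like, and
$\Delta(x_j)=x_j\otimes1+K^{\alpha_j}\otimes x_j$,
$\Delta(y_j)=y_j\otimes K^{-\alpha_j}+1\otimes y_j$. We write $U^+,U^0,U^-$ for
the triangular parts, and $\lambda'\preceq\lambda$ if
$\lambda-\lambda'\in\sum_j\ZZ_{\geq0}\alpha_j$. Put $j'=2n-j$ and
\begin{gather*}
\tx_j=K_{j'}^{-1}x_jK_j^{-1},\qquad \ty_j=y_jK_{j+1}^{-1}K_{j'}^{-1},\\
C_i=K_iK_{2n+1-i},\qquad
B_j^\sigma=\ty_j+\tx_{j'}-\delta_{j,n}[\sigma]K_n^{-2}\qquad(\sigma\in\CC).
\end{gather*}
Let $\AAA_\sigma$ be the subalgebra generated by the $C_i^{\pm1}$ and the
$B_j^\sigma$. It satisfies $\Delta(\AAA_\sigma)\subseteq\AAA_\sigma\otimes U$, by
the formulas of \cite[Prop.~4.2]{OS}, which do not use that $q$ and $\sigma$ are
real.

We need two standard facts about the center $\ZC$ of $U$, see
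\cite[Ch.~6 and 8.30]{J}, \cite{Li} and \cite[\S 5]{BSW}. For
$\lambda\in\CC^{2n}$ with $\sum_i\lambda_i=0$, let $\omega_\lambda$ be the central
character of the Verma module of highest weight $\lambda$. First,
$\omega_\lambda=\omega_{\lambda'}$ if and only if the multisets
$\{q^{2\lambda_i+2n+1-2i}\}_i$ for $\lambda$ and $\lambda'$ coincide. Second, there
is a Casimir element $\Omega\in\ZC$, given by a fixed polynomial in the generators
with coefficients in $\ZZ[q^{\pm1}]$, such that $\omega_\lambda(\Omega)$ is the sum
of this multiset.

For $\xi\in\CC^n$ put $\xi^\natural=(\xi_1,\dots,\xi_n,-\xi_n,\dots,-\xi_1)$ and
$\omega_\xi=\omega_{\xi^\natural}$. The multiset attached to $\xi^\natural$
consists of the numbers $s_i(\xi)^{\pm1}$, where
\[
s_i(\xi)=q^{2\xi_i+2n+1-2i}\qquad(1\leq i\leq n).
\]

\subsection{Representations.}
Fix arbitrary $\sigma,\tau,\kappa_1,\kappa_2,\kappa\in\CC$, and put
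$\sigma'=\sigma+2\kappa_2$ and $\tau'=\tau+2\kappa_1$. Let $\mathbb V$ have basis
$e_m$, where $m\in\ZZ^n$ and $\sum_im_i=0$. For $i\leq n$ and $j<n$ we set
\begin{align*}
\rho(C_i)e_m&=q^{m_i}e_m,&
\rho(B_j^\tau)e_m&=q^{-m_{j+1}}[\kappa+m_j]\,e_{m-\beta_j},\\
\rho(B_n^\tau)e_m&=\frac{q^{-\tau'-2m_n}-q^{\tau'}}{q-q^{-1}}\,e_m,&
\rho(B_{j'}^\tau)e_m&=q^{-m_j}[\kappa+m_{j+1}]\,e_{m+\beta_j}.
\end{align*}
Let $V\subseteq\mathbb V$ be the smallest subspace which contains $e_0$ and is
stable under these operators. We also put $\chi(C_i)=1$ and
$\chi(B_j^\sigma)=-\delta_{j,n}[\sigma']$. We will see in \S 2 that $\rho$ makes
$V$ an $\AAA_\tau$-module and that $\chi$ is a character of $\AAA_\sigma$. For the
integer labels of \cite{OS} these are the modules $V(\kappa,\kappa_1)_\tau$ and
$V(\kappa_2)_\sigma$, see \cite[Lem.~1.13]{OS}. From now on
\begin{equation}\label{par}
a=-q^{1+\sigma'+\tau'},\quad b=-q^{1-\sigma-\tau},\quad c=q^{1+\sigma-\tau},\quad
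d=q^{1-\sigma'+\tau'},\quad t=q^{2\kappa+2},
\end{equation}
and $\ta=q^{2\kappa_1+1}$. \emph{Every point $(a,b,c,d,t)\in(\CC^*)^5$ is of this
form.} We define $\zeta\in\CC^n$ by $\zeta_i=\kappa_1+(n-i)\kappa$, so that
$s_i(\zeta+\mu)=\ta t^{n-i}p^{\mu_i}$. Finally we put $\psi=u^\zeta\,\Pi_0/\Pi$,
where
\begin{equation}\label{psi}
\begin{split}
\Pi_0&=\prod_i\bigl(pb^{-1}u_i^{-1},pc^{-1}u_i^{-1};p\bigr)_\infty
\prod_{i<j}\bigl(pu_i^{-1}u_j,pu_i^{-1}u_j^{-1};p\bigr)_\infty,\\
\Pi&=\prod_i\bigl(au_i^{-1},du_i^{-1};p\bigr)_\infty
\prod_{i<j}\bigl(tu_i^{-1}u_j,tu_i^{-1}u_j^{-1};p\bigr)_\infty .
\end{split}
\end{equation}

\subsection{Vector valued spherical functions.}
We identify $u^\xi$ with the monomial $z^{\xi^\natural}$ in $2n$ variables, and put
$T^\lambda z^\nu=q^{(\lambda,\nu)}z^\nu$ for $\lambda\in\ZZ^{2n}$. Given a linear
map $f:U\to\SSS\otimes\mathbb V$, we think of $f(X)$ as the value of a function at
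the product of $X$ with the torus element $z$. Accordingly we define
\[
(Y\cdot f)(X)=z^{\wt(Y)}f(XY)
\]
for weight vectors $Y\in U$, and extend linearly in $Y$.

\begin{defi}\label{defsph}
A linear map $f:U\to\SSS\otimes\mathbb V$ is a spherical function if
\[
f(XK^\lambda)=T^\lambda f(X),\qquad Y\cdot f=\chi(Y)f,\qquad f(Y'X)=\rho(Y')f(X)
\]
for all $X\in U$ and $\lambda\in\ZZ^{2n}$, and for the above generators $Y$ of
$\AAA_\sigma$ and $Y'$ of $\AAA_\tau$. We write $\widehat F$ for the space of
spherical functions.
\end{defi}

The center acts on $\widehat F$. The \emph{radial part} of $f$ is
$f|_T=f(K^{-\delta})$, where $\delta=(2n-1,\dots,1,0)$. It is fixed by the
$\rho(C_i)$, so it lies in $\SSS\otimes e_0\simeq\SSS$.

Let $\CC_q[G]$ be the span of the matrix coefficients of the finite dimensional
$U$-modules with weights in $\ZZ^{2n}$. An element $g\in\CC_q[G]\otimes V$ is
identified with the map sending $X$ to the Laurent polynomial whose value at
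$z=q^\lambda$ is $g(XK^\lambda)$. In this way the spherical functions of
\cite{OS} belong to $\widehat F$, with the same radial parts. Let
$\HH\subseteq\CC_q[G]$ be the algebra of zonal spherical functions, that is, of
those $g$ with $g(Y'XY)=\varepsilon(Y')\varepsilon(Y)g(X)$ for $Y'\in\AAA_\tau$ and
$Y\in\AAA_\sigma$. By the coideal property, $(gf)(X)=\sum g(X_1)f(X_2)$ makes
$\widehat F$ an $\HH$-module, and $(gf)|_T=g|_T\,f|_T$.

\begin{defi}
A nonzero $f\in\widehat F$ is a ground state if $\HH f$ is stable under $\ZC$.
\end{defi}

By category $\mathcal O$ we mean the weight modules $M$ with finite dimensional
weight spaces and with all weights $\preceq\xi^\natural$ for some $\xi\in\CC^n$.
Let $\phi:M\to V$ be an $\AAA_\tau$-intertwiner, and let
$v\in\overline M=\prod_\lambda M[\lambda]$ be a $\chi$-eigenvector of
$\AAA_\sigma$. Then
\begin{equation}\label{coef}
f(X)=\sum_{\xi'\in\CC^n}\phi\bigl(Xv[\xi'^\natural]\bigr)u^{\xi'}
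\end{equation}
is a spherical function, which we call a \emph{matrix coefficient} of $M$. Our
main result is the following.

\begin{thm}\label{main}
Let $\sigma,\tau,\kappa_1,\kappa_2,\kappa$ be arbitrary complex numbers.

{\bf (i)} The map $|_T:\widehat F\to\SSS$ is bijective, and
$(\Omega\cdot f)|_T=\psi\LL\psi^{-1}f|_T$.

{\bf (ii)} The spherical function $f_0$ with $f_0|_T=\psi$ is a ground state. The
map $|_T$ is a bijection from $F=\HH f_0$ onto $\psi\,\CC[u^{\pm1}]^W$.

{\bf (iii)} For $\mu\in\Lambda_n^+$ let $F(\mu)\subseteq F$ be the
$\ZC$-eigenspace with character $\omega_{\zeta+\mu}$. Whenever $P_\mu$ is defined
there is an $f_\mu\in F(\mu)$ with
\[
\frac{f_\mu|_T}{f_0|_T}=P_\mu(u;a,b,c,d;q^2,t).
\]
The space $F$ is the direct sum of the $F(\mu)$, each of dimension one, if and only
if
\begin{equation}\label{R}
t^ip^j\neq1\quad(1\leq i\leq n-1),\qquad
abcd\,t^ip^{j-1}\neq1\quad(0\leq i\leq2n-2)
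\end{equation}
for all integers $j\geq1$. In that case every $P_\mu$ is defined.

{\bf (iv)} Each $f_\mu$ is a matrix coefficient of a module in category
$\mathcal O$ with central character $\omega_{\zeta+\mu}$. Suppose that
$\xi\in\CC^n$ and that the $2n$ numbers $s_i(\xi)^{\pm1}$ are distinct modulo
$p^\ZZ$. Then the Verma module of highest weight $\xi^\natural$ is simple, and it
has a unique matrix coefficient $f$ with leading term $u^\xi$ in $f|_T$. The
quotient $f|_T/\psi$ is an eigenfunction of $\LL$. If $\xi=\zeta+\mu$ with
$\mu\in\Lambda_n^+$, then $P_\mu$ is defined and $f=f_\mu$.
\end{thm}

Condition \eqref{R} holds whenever $|q|$, $|t|$ and $|abcd|$ are less than one. So
the theorem covers the whole orthogonality domain of \cite{K}.

Next we list the ground states. For $I\subseteq\{1,2,3,4\}$ and $t'\in\{t,p/t\}$
put
\begin{equation}\label{flip}
a_k'=p/a_k\quad(k\in I),\qquad a_k'=a_k\quad(k\notin I),\qquad
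\ta'=\ta\prod_{k\in I}\frac q{a_k}.
\end{equation}
We use primes for the objects of \S 1.1 with these parameters. Choose
$\eta\in\CC^n$ with $p^{\eta_i}=(\ta'/\ta)(t'/t)^{n-i}$, and set
\[
\gamma_{I,t'}=u^\eta\prod_{i,k}
\frac{(a_ku_i^{-1};p)_\infty}{(a_k'u_i^{-1};p)_\infty}
\prod_{i<j}\frac{(tu_i^{-1}u_j,tu_i^{-1}u_j^{-1};p)_\infty}
{(t'u_i^{-1}u_j,t'u_i^{-1}u_j^{-1};p)_\infty}.
\]
A \emph{quasi-constant} is an element of $\SSS$ fixed by all $T_i$, that is, a
finite combination of monomials $u^\xi$ with $p^{\xi_i}=1$ for all $i$.

\begin{thm}\label{ground}
For arbitrary complex parameters, $f\in\widehat F$ is a ground state if and only if
$f|_T=\vartheta\,\gamma_{I,t'}\,\psi$, with $|I|$ even, $t'\in\{t,p/t\}$ and
$\vartheta$ a nonzero quasi-constant. Under $gf\mapsto g|_T$ the action of
$\Omega$ on $\HH f$ then becomes that of $\LL'$ on $\PP$.
\end{thm}

For $|q|<1$ the elements of $F$ are meromorphic functions, and they can be
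recognized by their poles. We call $f\in\widehat F$ \emph{regular} if the functions
$\Omega^k\cdot f$ ($k\geq0$) span a finite dimensional space, and if for each $g$
in this space the series $u^{-\zeta}\,\Pi\,g|_T$ has exponents in $\ZZ^n$ and
converges on $(\CC^*)^n$.

\begin{thm}\label{regular}
Let $0<|q|<1$.

{\bf (i)} For $f\in F$ and $X\in U$ the series $u^{-\zeta}f(X)$ converges for small
$w$. It extends to a meromorphic function on $(\CC^*)^n$ whose poles lie on the
hypersurfaces
\begin{equation}\label{divisor}
u_i\in aq^\ZZ\cup dq^\ZZ,\qquad u_iu_j^{\pm1}\in tq^\ZZ\quad(i<j).
\end{equation}

{\bf (ii)} Assume that
\begin{equation}\label{H}
\begin{gathered}
t\notin p^{\ZZ_{\leq0}},\qquad a^2,d^2\notin p^{\ZZ_{\leq1}},\qquad
b^2,bc,c^2\notin p^\ZZ,\\
-abcd\,t^{2j-1}\notin p^\ZZ\qquad(1\leq j\leq n-1).
\end{gathered}
\end{equation}
Then $F$ is the space of all regular spherical functions.
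\end{thm}

\begin{rema}
By {\bf (i)} we may evaluate $u^{-\zeta}f(X)$ at any point $z_0$ off the
hypersurfaces \eqref{divisor}. If $a,d,t\notin q^\ZZ$ we can take $z_0=1$. This
gives a linear map $U\to V$ which obeys literally the transformation rules of
\cite[Def.~1.17]{OS}, and whose value at $K^{\lambda-\delta}$ is
$f|_T(q^\lambda)$. For the remaining parameters the same holds after conjugating
$\AAA_\sigma$ by a suitable torus element $z_0$.

For $0<q<1$ and real parameters, \eqref{H} reduces to $\kappa\notin\ZZ_{<0}$,
$\tau\pm\sigma\notin\ZZ$ and $\tau'\pm\sigma'\notin\ZZ_{\leq0}$. So {\bf (ii)}
applies to \emph{all} real labels with $\kappa>-1$, for $(\sigma,\tau)$ off
countably many lines. In \S 5.3 we show that \eqref{H} cannot be omitted. We do not
claim that each of its conditions is necessary.
\end{rema}

Theorem \ref{main}{\bf (i)} is proved in \S 2. The rest of Theorem \ref{main} and
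Theorem \ref{ground} are proved in \S 3 and \S 4, and Theorem \ref{regular} in
\S 5.

\section{Radial parts}

Let $\Bbbk$ be the ring of Laurent polynomials over $\CC$ in six independent
variables $q$, $q^\sigma$, $q^\tau$, $q^{2\kappa_1}$, $q^{2\kappa_2}$, $q^\kappa$,
with $q-q^{-1}$ inverted. Each choice of the parameters specializes $\Bbbk$ to
$\CC$.

\subsection{The recursion.}
The cyclic argument in the next proof is the usual one for radial components,
compare \cite[\S 5.2]{OS} and \cite{L}. What matters here is that it is uniform in
the parameters.

\begin{lem}\label{rec}
For each monomial $X$ in the generators of $U$ there is a finite sum
$R_X=\sum r_{\lambda,m}T^\lambda\otimes e_m$ such that $f(X)=R_Xf|_T$, for all
values of the parameters and all $f\in\widehat F$. It has the following
properties.

{\bf (i)} Each $r_{\lambda,m}$ is an element of $\Bbbk[w]$ divided by a product of
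binomials $1-q^l\mathbf w$, where $l\in\ZZ$ and $\mathbf w\neq1$ is a monomial in
$w$.

{\bf (ii)} Each $z^{\wt(X)}r_{\lambda,m}$ is a power series in the $z^{-\alpha_j}$.

{\bf (iii)} If $X=X'K^{-\delta}$ with $X'$ a word in the $\tx_j$ and $\ty_j$, then
only products of the $T_i^{\pm1}$ occur in $R_X$.

Moreover, $f$ takes values in $\SSS\otimes V$.
\end{lem}
\begin{proof}
The conditions of Definition \ref{defsph} for $B_j^\tau$ and $B_j^\sigma$ read
\begin{align}
f(\ty_jX)&=-f(\tx_{j'}X)+\rho(B_j^\tau)f(X)+\delta_{j,n}[\tau]f(K_n^{-2}X),
\label{left}\\
f(X\tx_{j'})&=-z^{-\alpha_j-\alpha_{j'}}f(X\ty_j)
+\delta_{j,n}w_n\bigl([\sigma]f(XK_n^{-2})-[\sigma']f(X)\bigr).\label{right}
\end{align}
Here $z^{-\alpha_j-\alpha_{j'}}$ equals $w_{\min(j,j')}$ for $j\neq n$, and $w_n^2$
for $j=n$. The relations of $U$ give
\begin{equation}\label{comm}
\tx_i\ty_j\in q^\ZZ\,\ty_j\tx_i+\sum_\lambda\Bbbk K^{2\lambda}.
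\end{equation}
A factor $K^{2\lambda}$ can be moved to the right end of a word at the cost of a
power of $q$. There it acts by $T^{2\lambda}$, which is a product of the
$T_i^{\pm1}$.

Up to a power of $q$, every monomial equals $X'K^\lambda$ with $X'$ a word in the
$\tx_j,\ty_j$. So it suffices to express $f(X')$ in terms of $f(1)=T^\delta f|_T$.
We use induction on the length $k$ of $X'$, and write $\equiv$ for equality modulo
terms coming from shorter words. By \eqref{comm} the leftmost letter $\ty_j$ can be
moved to the front, and by \eqref{left} it can then be replaced by $-\tx_{j'}$. We
may therefore assume that $X'=\tx_{j_1}\cdots\tx_{j_k}$. Applying \eqref{right},
\eqref{comm} and \eqref{left} in turn gives
\[
f(\tx_{j_1}\cdots\tx_{j_k})\equiv q^lz^{-\alpha_{j_k}-\alpha_{j_k'}}
f(\tx_{j_k}\tx_{j_1}\cdots\tx_{j_{k-1}})
\]
for some $l\in\ZZ$. After $k$ such steps we get $(1-q^{l'}\mathbf w)f(X')\equiv0$
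with $\mathbf w\neq1$. As $1-q^{l'}\mathbf w$ is invertible in $\CC[[w]]$, this
constructs $R_X$ and proves {\bf (i)} and {\bf (iii)}. The vectors which occur
arise from $e_0$ by applying the $\rho(B_j^\tau)$, so they lie in $V$.

For {\bf (ii)}, rewrite \eqref{left} and \eqref{right} in terms of
$X\mapsto z^{\wt(X)}f(X)$. The coefficients on the right hand sides are again
polynomials in the $z^{-\alpha_j}$, so the same induction applies.
\end{proof}

\subsection{Interpolation.}
A choice of parameters is called an \emph{integral point} if $0<q<1$, if
$\sigma,\tau$ are real with $|\sigma|+|\tau|<1$, and if the labels are integers with
$\kappa\geq0$ and $|\kappa_2|\leq\kappa_1$. An element of $\Bbbk$ which vanishes at
all integral points is zero. This remains true if we also require
$\kappa,\kappa_1\pm\kappa_2\geq k$ for a fixed $k$. At an integral point the
quotients in \eqref{psi} are finite products, and $\psi$ is the ground state of
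\cite[Thm.~1.21(ii)]{OS}. We use the following result.

\begin{thm}[{\cite[Thm.~1.21]{OS}}]\label{OS}
At an integral point there is, for each $\mu\in\Lambda_n^+$, a spherical function
with radial part $\psi P_\mu$ whose components are matrix coefficients of the
finite dimensional simple module of highest weight $(\zeta+\mu)^\natural$.
\end{thm}

In the arXiv version of \cite{OS} the exponents of $a$ and $d$ contain
$\kappa_1\pm\kappa_2$ in place of $2(\kappa_1\pm\kappa_2)$. This is a misprint. The
proof in \cite[\S 6]{OS} shows that the polynomials are orthogonal for $|\psi|^2$
times Koornwinder's weight with parameters $(p/b,b,c,p/c;p,p)$. By \eqref{psi} this
product is the weight with parameters $(a,b,c,d;p,t)$ as in \eqref{par}.

\begin{lem}\label{interp}
Let $R=\sum r_\lambda T^\lambda$ be a finite sum with coefficients in
$\Bbbk[[w]][w^{-1}]$, in which the operators $T^\lambda$ are distinct on $\SSS$. If
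$R$ annihilates $\psi\PP$ at every integral point, then all $r_\lambda$ are zero.
\end{lem}
\begin{proof}
At an integral point, $\sum r_\lambda T^\lambda(\psi)T^\lambda(g)=0$ for all
$g\in\PP$. The $T^\lambda$ restrict to distinct ring homomorphisms from $\PP$ to the
fraction field of $\SSS$, as one sees on $\sum_i(u_i+u_i^{-1})$. By Dedekind's lemma
they are linearly independent. So the coefficients of each $r_\lambda$ vanish at all
integral points, and hence in $\Bbbk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\bf (i)}]
Injectivity follows from Lemma \ref{rec}. Extend $X\mapsto R_X$ linearly to the free
$\Bbbk$-algebra on the generators of $U$, and consider the following operator
identities:
\begin{itemize}
\item $R_{XrX'}=0$, for each defining relation $r$ of $U$;
\item $R_{XK^\lambda}=T^\lambda R_X$ and $R_{C_iX}=\rho(C_i)R_X$;
\item \eqref{left} and \eqref{right}, with $f(\,\cdot\,)$ replaced by
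$R_{(\,\cdot\,)}$.
\end{itemize}
At an integral point they hold on $\psi\PP$, by Theorem \ref{OS} and Lemma
\ref{rec}. By Lemma \ref{interp} they hold over $\Bbbk$. Therefore, for any
parameters and any $g\in\SSS$, the map $X\mapsto R_Xg$ is a spherical function. Its
radial part is $g$.

The quotients $T_i^{\pm1}\psi/\psi$ are rational functions with expansions in
$\Bbbk[[w]]$. So Lemma \ref{interp} applies to
$R_{\Omega K^{-\delta}}-\psi\LL\psi^{-1}$. At an integral point both terms multiply
$\psi P_\mu$ by $\sum_i\bigl(s_i(\zeta+\mu)+s_i(\zeta+\mu)^{-1}\bigr)$. Hence the
difference is zero.
\end{proof}

The coefficients of the values of a nonzero spherical function span a subspace of
$V$ which contains $e_0$ and is stable under $\rho$. So they span $V$. It follows
that any relation between the generators of $\AAA_\tau$ in $U$ is satisfied by
$\rho$ on $V$. In the same way $\chi$ is a character of $\AAA_\sigma$, as claimed in
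\S 1.3.

\section{Matrix coefficients and zonal spherical functions}

\subsection{Modules in category $\mathcal O$.}
Induction on the length of a word, using \eqref{comm} and
$\ty_j+\tx_{j'}\in B_j^\sigma+U^0$, gives the Iwasawa decompositions
\begin{equation}\label{Iw}
U=\AAA_\tau U^+U^0=\AAA_\tau U^-U^0=U^0U^-\AAA_\sigma .
\end{equation}

\begin{lem}\label{one}
Let $M$ be a simple highest weight module with highest weight vector $v_\lambda$.
An $\AAA_\tau$-intertwiner $\phi:M\to V$ is determined by $\phi(v_\lambda)$, and a
$\chi$-eigenvector $v\in\overline M$ is determined by $v[\lambda]$. In particular,
each of them is unique up to a scalar.
\end{lem}
\begin{proof}
By \eqref{Iw} we have $M=\AAA_\tau v_\lambda$. Also $\phi(v_\lambda)$ lies in a joint
eigenspace of the $\rho(C_i)$, and these have dimension at most one. If
$v[\lambda]=0$, then \eqref{Iw} gives $(Xv)[\lambda]=0$ for all $X\in U$. So no
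weight component of $v$ generates $M$, and hence $v=0$.
\end{proof}

\begin{prop}\label{module}
Let $f\in\widehat F$ with $f|_T\in u^\xi\CC[[w]]$. Then $f$ is a matrix coefficient
of a module $M$ in category $\mathcal O$ with weights $\preceq\xi^\natural$ and
$\dim M[\xi^\natural]\leq1$. If $f$ is an eigenfunction of $\ZC$, then $\ZC$ acts on
$M$ by the same character.
\end{prop}
\begin{proof}
Write $f(X)=\sum_{\xi'}f^{\xi'}(X)u^{\xi'}$. The $f^{\xi'}$ belong to
$\operatorname{Hom}_{\AAA_\tau}(U,V)$, on which $U$ acts by $(Yg)(X)=g(XY)$, and
$f^{\xi'}$ has weight $\xi'^\natural$. Let $M$ be the submodule which they generate.
By Lemma \ref{rec}{\bf (ii)}, $f^{\xi'}(X)\neq0$ implies
$\xi'^\natural+\wt(X)\preceq\xi^\natural$. Hence for $g\in M[\lambda]$,
\[
g(X)\neq0\quad\Longrightarrow\quad\lambda+\wt(X)\preceq\xi^\natural .
\]
By \eqref{Iw}, $g$ is determined by its values on $U^+$. Only finitely many weight
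spaces of $U^+$ contribute, and each is mapped into a fixed joint eigenspace of the
$\rho(C_i)$. So $M[\lambda]$ is finite dimensional. It vanishes unless
$\lambda\preceq\xi^\natural$, and it has dimension at most one for
$\lambda=\xi^\natural$.

Put $\phi(g)=g(1)$ and $v=\sum f^{\xi'}\in\overline M$. Then $\phi$ is an
intertwiner. The condition $Y\cdot f=\chi(Y)f$ says that $v$ is a
$\chi$-eigenvector, and \eqref{coef} holds. The last claim is clear.
\end{proof}

Take $f|_T=u^\xi$ in the proposition. The vector $v[\xi^\natural]$ is killed by the
$x_j$, so for $Z\in\ZC$ we find
\begin{equation}\label{tri}
(Z\cdot f)|_T=\omega_\xi(Z)u^\xi+\sum_{\xi'<\xi}c_{\xi'}u^{\xi'}.
\end{equation}
Thus $\ZC$ acts on $u^\xi\CC[[w]]$ by commuting triangular operators. Passing to the
finite dimensional quotients, we obtain the following.

\begin{lem}\label{HC}
If $\omega_{\xi'}\neq\omega_\xi$ for all $\xi'<\xi$, then $\ZC$ has a unique
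eigenfunction with radial part $u^\xi+\sum_{\xi'<\xi}c_{\xi'}u^{\xi'}$. If even
$\omega_{\xi'}(\Omega)\neq\omega_\xi(\Omega)$ for all $\xi'<\xi$, then it is the only
eigenfunction of $\Omega$ of this form.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}{\bf (iv)}, except for the last sentence]
Once $f_\mu$ has been constructed, the first claim is Proposition \ref{module}.
Suppose that the $s_i(\xi)^{\pm1}$ are distinct modulo $p^\ZZ$. Then
$\omega_\lambda\neq\omega_\xi$ for all $\lambda\prec\xi^\natural$, so the Verma module
of highest weight $\xi^\natural$ is simple. Apply Proposition \ref{module} to the
eigenfunction of Lemma \ref{HC}. A maximal weight of $M/UM[\xi^\natural]$ would be a
weight $\lambda\prec\xi^\natural$ with $\omega_\lambda=\omega_\xi$. Hence $M$ is
generated by $M[\xi^\natural]$ and is the Verma module. Uniqueness follows from Lemma
\ref{one}, and $f|_T/\psi$ is an eigenfunction of $\LL$ by part {\bf (i)}.
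\end{proof}

\subsection{Zonal spherical functions.}
The next statement is known for real parameters, see \cite{NDS} and
\cite[\S 3]{OS}. We need it without exceptions.

\begin{prop}\label{zonal}
For all $q,\sigma,\tau$ under consideration, $|_T$ is an isomorphism $\HH\to\PP$.
\end{prop}
\begin{proof}
Take all three labels to be zero. Then $V=\CC e_0$, both $\rho$ and $\chi$ are the
counit, and $\HH\subseteq\widehat F$. Let $g_\mu\in\widehat F$ have radial part
$m_\mu$. At integral points, Theorem \ref{OS} shows that $g_\mu^{\xi}(X)=0$ unless
both $\xi^\natural$ and $\xi^\natural+\wt(X)$ are $\succeq-\mu^\natural$. For a
monomial $X$ this coefficient is the specialization of an element of $\Bbbk$, so the
same holds for all $q,\sigma,\tau$.

By the second decomposition in \eqref{Iw}, the module attached to $g_\mu$ in
Proposition \ref{module} has its weights between $-\mu^\natural$ and $\mu^\natural$.
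It is therefore finite dimensional, and $g_\mu\in\HH$.

Finite dimensional weight modules are semisimple, so $\HH$ is the direct sum of its
intersections with the Peter-Weyl components. By Lemma \ref{one} each intersection
has dimension at most one. It vanishes unless the highest weight is $\nu^\natural$
with $\nu\in\Lambda_n^+$, because the $C_i$ must fix the highest weight vector. The
$g_\nu$ with $\nu\leq\mu$ are independent and lie in the sum of the components with
$\nu\leq\mu$. So they span this sum. Hence the $g_\mu$ form a basis of $\HH$.
\end{proof}

\section{The ground states}

In this section $q$ is fixed. The word generic means outside a countable union of
hypersurfaces in the space $\CC^5$ of the remaining parameters. We put
\[
\langle e;x\rangle=e^{-1}(1-ex)\bigl(1-e/(px)\bigr)=e^{-1}+e/p-x-1/(px),
\]
which is invariant under $e\mapsto p/e$. For any $I$ and $t'$ as in \eqref{flip}, and
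for $\varsigma=\pm1$, we have
\begin{equation}\label{res}
N_1'=(-\varsigma)^{|I|}N_1\qquad\text{on }u_1=\varsigma/q.
\end{equation}
Indeed, $1-\varsigma q/a_k=(-\varsigma q/a_k)(1-\varsigma a_k/q)$, and on this
hypersurface $t^{-1}(1-tu_1u_j)(1-tu_1/u_j)=\langle t;\varsigma u_j/q\rangle$.

\subsection{Existence.}

\begin{lem}\label{gauge}
If $|I|$ is even and $\gamma=\gamma_{I,t'}$, then $\gamma^{-1}\LL\gamma=\LL'$.
\end{lem}
\begin{proof}
We have $\gamma=\Gamma'/\Gamma$, where
\[
\Gamma=u^\varrho\prod_{i,k}(a_ku_i^{-1};p)_\infty^{-1}
\prod_{i<j}(tu_i^{-1}u_j,tu_i^{-1}u_j^{-1};p)_\infty^{-1},\qquad
p^{\varrho_i}=\ta t^{n-i}.
\]
Using $\ta^2=abcd/p$ one computes
\begin{align*}
A_i^+\frac{\Gamma}{T_i\Gamma}&=\frac p{D_i(u)}\prod_k\langle a_k;u_i\rangle
\prod_{j\neq i}\langle t;u_iu_j\rangle\prod_{j>i}\langle t;u_i/u_j\rangle,\\
A_i^-\frac{\Gamma}{T_i^{-1}\Gamma}&=\frac1{D_i(u^{-1})}
\prod_{j<i}\langle t;u_j/u_i\rangle .
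\end{align*}
The right hand sides do not change on passing to the primed parameters. So
$\gamma^{-1}\LL\gamma-\LL'$ is multiplication by $A^0-A'^0$.

This function is $W$-invariant and has at most simple poles. It therefore has no
poles on the reflection hypersurfaces $u_i^2=1$ and $u_i=u_j^{\pm1}$. By \eqref{res}
and invariance it has none on $u_i^2=p^{\pm1}$. Thus it lies in $\PP$. It is also a
power series in $w$ without constant term, so it is zero.
\end{proof}

\begin{prop}\label{stable}
Let $|I|$ be even and $\gamma=\gamma_{I,t'}$. For $Z\in\ZC$ the operator
$\LL_Z=(\gamma\psi)^{-1}R_{ZK^{-\delta}}\,\gamma\psi$ satisfies
\[
\LL_Zm_\mu\in\omega_{\zeta+\eta+\mu}(Z)m_\mu+\sum_{\nu<\mu}\CC m_\nu
\qquad(\mu\in\Lambda_n^+).
\]
Its restriction to $\PP$ does not depend on the choice of $\eta$, and $P_\mu'$ is an
eigenfunction of $\LL_Z$ whenever it is defined.
\end{prop}
\begin{proof}
Choose $\eta$ as an affine linear function of the five parameters. We have
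$s_i(\zeta+\eta+\nu)=\ta'(t')^{n-i}p^{\nu_i}$. So for generic parameters the numbers
$\omega_{\zeta+\eta+\nu}(\Omega)$, $\nu\in\ZZ^n$, are distinct. By Theorem
\ref{main}{\bf (i)} and Lemma \ref{gauge}, $\gamma\psi P_\mu'$ is the radial part of
an eigenfunction of $\Omega$. Lemma \ref{HC} and \eqref{tri} then give
\[
\LL_ZP_\mu'=\omega_{\zeta+\eta+\mu}(Z)P_\mu'.
\]
The eigenvalue does not depend on the choice of $\eta$. This proves all claims for
generic parameters. The coefficients of the series $\LL_Zm_\mu$ depend
holomorphically on the parameters, so the claims follow in general.
\end{proof}

Together with Proposition \ref{zonal} this shows that all the functions listed in
Theorem \ref{ground} are ground states, and that $\Omega$ acts as stated. The case
$I=\emptyset$, $t'=t$, $\eta=0$ gives Theorem \ref{main}{\bf (ii)} and the first claim
of Theorem \ref{main}{\bf (iii)}.

\begin{proof}[End of the proof of Theorem \ref{main}]
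Suppose that $\omega_{\zeta+\nu}\neq\omega_{\zeta+\mu}$ for all partitions $\nu<\mu$.
Choose $Z_\nu\in\ZC$ on which the two characters differ. Then
\[
\prod_{\nu<\mu}\frac{\LL_{Z_\nu}-\omega_{\zeta+\nu}(Z_\nu)}
{\omega_{\zeta+\mu}(Z_\nu)-\omega_{\zeta+\nu}(Z_\nu)}\;m_\mu
\]
is holomorphic near the given parameters, and it equals $P_\mu$ at generic points. So
$P_\mu$ is defined. With Lemma \ref{HC} this gives the last sentence of {\bf (iv)}.

By Proposition \ref{stable}, $F$ is the direct sum of one-dimensional spaces $F(\mu)$
if and only if the characters $\omega_{\zeta+\mu}$ are distinct. It remains to show
that this is equivalent to \eqref{R}.

Suppose that $\omega_{\zeta+\mu}=\omega_{\zeta+\nu}$, and that $\mu_k>\nu_k$ for some
$k$. There is a permutation $\pi$ with
$s_i(\zeta+\mu)=s_{\pi(i)}(\zeta+\nu)^{\pm1}$ for all $i$. Pick $i\leq k$ with
$\pi(i)\geq k$. Then $\mu_i>\nu_{\pi(i)}$, and either
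\[
t^{\pi(i)-i}p^{\mu_i-\nu_{\pi(i)}}=1\qquad\text{or}\qquad
abcd\,t^{2n-i-\pi(i)}p^{\mu_i+\nu_{\pi(i)}-1}=1.
\]
As $p$ is not a root of unity, \eqref{R} fails.

Conversely, if $t^ip^j=1$, then the partitions $(j,1^i)$ and $(j+1,1^{i-1})$ give the
same character. If $abcd\,t^ip^{j-1}=1$, then so do $(j^{k-1})$ and $(j^k)$ when
$i=2n-2k$, and $(j^{k-1})$ and $(j^{k+1})$ when $i=2n-2k-1$.
\end{proof}

\subsection{Completeness of the list.}
Let $f$ be a ground state and put $g=f|_T/\psi$. By Theorem \ref{main}{\bf (i)} and
Proposition \ref{zonal}, the operator
\[
\widehat\LL=g^{-1}\LL g=\sum_i\bigl(\widehat A_i^+T_i+\widehat A_i^-T_i^{-1}\bigr)+A^0,
\qquad\widehat A_i^\pm=A_i^\pm\,\frac{T_i^{\pm1}g}g,
\]
preserves $\PP$. Its coefficients lie in the fraction field of $\SSS$. We show that
$\widehat A_i^+=A_i'^+$ for all $i$, for some $t'$ and some $I$ with $|I|$ even. By
Lemma \ref{gauge} the quotient $g/\gamma_{I,t'}$ is then a quasi-constant, which
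completes the proof of Theorem \ref{ground}.

\emph{Step 1: the denominators.} Put $\varphi(x)=x+x^{-1}$ and
\[
G(u,v)=\prod_j\bigl(\varphi(u_1)-\varphi(v_j)\bigr)\cdot
\Bigl(\sum_j\varphi(v_j)-\varphi(u_1/p)-\sum_{j>1}\varphi(u_j)\Bigr).
\]
This Laurent polynomial is $W$-invariant in $v$. Applying $\widehat\LL$ in $v$ and
setting $v=u$ therefore gives a Laurent polynomial. Now $G$ vanishes at $v=u$ and at
all the shifted points except $v=(pu_1,u_2,\dots,u_n)$. There it equals $D_1(u)$ times
a unit of $\CC[u^{\pm1}]$. Hence $N=\widehat A_1^+D_1$ is a Laurent polynomial.

In the same way all coefficients of $\widehat\LL$ are rational, with the same possible
denominators as those of $\LL$. The $W$-conjugates of $\widehat\LL$ agree on $\PP$. By
Dedekind's lemma, $\widehat\LL$ is $W$-invariant.

\emph{Step 2: the numerators.} Let $\iota$ be the substitution $u_1\mapsto1/(pu_1)$. By
invariance, $T_1\widehat A_1^-=\iota\widehat A_1^+$. The definition of
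$\widehat A_1^\pm$ gives $\widehat A_1^+\,T_1\widehat A_1^-=A_1^+\,T_1A_1^-$. Thus
\[
N\,\iota N=N_1\,\iota N_1=p\prod_k\langle a_k;u_1\rangle
\prod_{j>1}\langle t;u_1u_j\rangle\langle t;u_1/u_j\rangle .
\]
The polynomial $N$ is invariant under the stabilizer of $u_1$ in $W$. By unique
factorization there are multisets $E,E'\subset\CC^*$, a constant $C$ and an integer $m$
such that
\[
N=Cu_1^m\prod_{e\in E}(1-eu_1)\prod_{j>1}\prod_{e\in E'}(1-eu_1u_j)(1-eu_1/u_j).
\]
Up to units, $\iota$ replaces each $e$ by $p/e$. So $E\uplus p/E$ consists of the $a_k$
and the $p/a_k$, and for $n>1$ we have $E'\uplus p/E'=\{t,p/t\}$. After rescaling $C$
we obtain $N=Cu_1^mN_1'$ for some $I$ and $t'$.

The quotient $N/N_1=T_1g/g$ has leading exponent zero, and so has $N_1'/N_1$. Hence
$m=0$. Since $N_1'\,\iota N_1'=N_1\,\iota N_1$, we get $C=\pm1$.

\emph{Step 3: the signs.} The function $\widehat\LL1-\LL1$ is a Laurent polynomial.
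Among its terms only $\widehat A_1^+-A_1^+$ can have a pole along $u_1=\varsigma/q$. So
$N=N_1$ on this hypersurface. Put $c_\varsigma=C(-\varsigma)^{|I|}$. By \eqref{res},
for each $\varsigma$ either $c_\varsigma=1$, or $a_k=\varsigma q$ for some $k$.

In the second case we may add $k$ to $I$ or remove it. This leaves $a_k'$ unchanged and
multiplies $\ta'$, and hence $C$, by $\varsigma$. It changes the sign of $c_\varsigma$
and preserves $c_{-\varsigma}$. We can therefore arrange that $c_1=c_{-1}=1$, which
means that $C=1$ and $|I|$ is even. Then $\widehat A_1^+=A_1'^+$, and $W$-invariance
gives the same for all $i$.\qed

\section{The generalized Chevalley theorem}

Throughout this section $0<|q|<1$.

\subsection{Meromorphic continuation.}
We prove Theorem \ref{regular}{\bf (i)}. The union of the hypersurfaces \eqref{divisor}
is invariant under the $T^\lambda$. So we may assume that $X$ is as in Lemma
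\ref{rec}{\bf (iii)} and that $f|_T=\psi m_\mu$. Write
\[
\psi=u^\zeta\prod\frac{(xu^{-\alpha};p)_\infty}{(yu^{-\alpha};p)_\infty},\qquad
\psi_k=u^\zeta\prod\frac{(p^kxu^{-\alpha};p)_\infty}{(p^{-k}yu^{-\alpha};p)_\infty},
\]
where $(x,y,\alpha)$ runs over $(p/b,a,\epsilon_i)$, $(p/c,d,\epsilon_i)$ and
$(p,t,\epsilon_i\pm\epsilon_j)$ with $i<j$. For large $k$ each of the finitely many
shifts in $R_X$ maps $\psi$ into $\psi_k\Bbbk[u^{\pm1}]$. Hence each component of
$f(X)$ has the form $\psi_kN/\Theta$. Here $N\in\Bbbk[u^{\pm1}]$, and $\Theta$ is a
product of binomials $1-q^l\mathbf w$ which does not depend on $k$. Take $k$ so large
that $2k>l$ for all of them.

Consider an integral point with $\kappa,\kappa_1\pm\kappa_2\geq2k$. There $\psi_k$ is a
monomial times a finite product of irreducible factors $1-p^jxu^{-\alpha}$, with
$j\geq k$ and $|x|<1$. If such a factor divided $1-q^l\mathbf w$, then $q^l$ would be a
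positive power of $p^jx$, contrary to $l<2k$. So $\psi_k$ is coprime to $\Theta$. By
Theorem \ref{OS}, $f(X)$ is a Laurent polynomial, and therefore $\Theta$ divides $N$.

Thus the coefficients of $N/\Theta\in\Bbbk[[w]][w^{-1}]$ outside a fixed finite set
vanish at all these points. They are then zero in $\Bbbk$. We conclude that
$f(X)\in\psi_k\CC[u^{\pm1}]\otimes V$ for all parameters, which proves the claim.\qed

\subsection{Regular spherical functions.}
We assume \eqref{H} and start with two lemmas in one variable.

\begin{lem}\label{A}
Let $l\in\ZZ$, and let $G=1+\sum_{k>0}c_kw^k$ be an eigenfunction of
\[
(\mathcal MG)(w)=p^l\,\frac{t-w}{1-w}\,G(w/p)+\frac{1-tw}{1-w}\,G(pw).
\]
If $(pw;p)_\infty G(w)$ is entire, then $l\geq0$.
\end{lem}
\begin{proof}
The eigenvalue is $1+tp^l$. With $c_0=1$, the coefficients satisfy
\[
c_{k+1}(1-p^{k+1})(1-p^{k+1-l}/t)=c_k\,\frac pt\,(1-tp^k)(1-p^{k-l}).
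\]
If $l<0$, then the factors on the right never vanish, and hence neither do those on the
left. So $c_k(t/p)^k$ tends to a nonzero limit, and $G(w)$ is unbounded as $w$ tends
radially to $t/p$. This forces $(t;p)_\infty=0$, contrary to \eqref{H}.
\end{proof}

\begin{lem}\label{B}
Put $A(u)=\prod_k(1-a_ku)\big/\bigl((1-u^2)(1-pu^2)\bigr)$. Let $m\in\ZZ$, and let
$r\in u^m(1+u^{-1}\CC[[u^{-1}]])$ satisfy
\begin{equation}\label{AW}
A(u)\bigl(r(pu)-r(u)\bigr)+A(u^{-1})\bigl(r(u/p)-r(u)\bigr)=e\,r(u)
\end{equation}
for some $e\in\CC$. If $(pb^{-1}u^{-1},pc^{-1}u^{-1};p)_\infty\,r(u)$ converges on
$\CC^*$, then $m\geq0$.
\end{lem}
\begin{proof}
The function $r$ is meromorphic on $\CC^*$. Its poles are contained, with
multiplicities, in $\Sigma=\{p^j/b,\,p^j/c\mid j\geq1\}$. By \eqref{H}, the sets
$\Sigma$, $\Sigma^{-1}$ and $\pm q^\ZZ$ are pairwise disjoint. Also by \eqref{H}, $A$
has simple poles at $\pm1$ and $\pm q^{-1}$, and it is finite and nonzero at $\pm q^j$
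for $j\geq1$.

The function $r_-(u)=r(u)-r(u^{-1})$ also solves \eqref{AW}. We claim that it vanishes
at $\varsigma q^j$ for all $j\in\ZZ$ and $\varsigma=\pm1$. By antisymmetry it suffices
to treat $j\geq0$, and $j=0$ is clear. The residues of \eqref{AW} at $u=\varsigma/q$
and $u=\varsigma$ give
\[
r_-(\varsigma q)=r_-(\varsigma/q),\qquad r_-(\varsigma p)=r_-(\varsigma/p).
\]
By antisymmetry this settles $j=1,2$.

The function $r_-(u/p)-r_-(u)=-r_-(p/u)-r_-(u)$ is invariant under $u\mapsto p/u$, and
it vanishes at the fixed point $\varsigma q$. So it vanishes there to second order.
Since $A(u^{-1})$ has only a simple pole at $\varsigma q$, equation \eqref{AW} at this
point settles $j=3$. For $j\geq2$, equation \eqref{AW} at $\varsigma q^j$ passes from
$j-2$ and $j$ to $j+2$. This proves the claim.

Suppose that $r_-\neq0$. Choose $R>0$ such that the circles $|u|=R|p|^k$ ($k\in\ZZ$)
avoid the zeros and poles of $r_-$ and of $A(u^{\pm1})$. The functions $A(u^{\pm1})$
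have finite nonzero limits at $0$ and $\infty$. So they and their reciprocals are
bounded on the union of the circles. By \eqref{AW}, $|r_-|\leq C^{1+|k|}$ on the $k$th
circle for some constant $C$. Hence the mean $J_k$ of $\log|r_-|$ over that circle is
bounded above by a linear function of $|k|$.

On the other hand, Jensen's formula gives
\[
J_k+J_{-k}-2J_0=\log|p|^{-1}\int_0^k\mathbf n(s)\,ds\qquad(k>0),
\]
where $\mathbf n(s)$ is the number of zeros minus the number of poles of $r_-$ in the
annulus $|p|^s<|u|/R<|p|^{-s}$. This annulus contains at least $8s-O(1)$ zeros and at
most $4s+O(1)$ poles. So the integral grows at least quadratically in $k$, a
contradiction.

Thus $r(u)=r(u^{-1})$. The poles of $r$ in $\CC^*$ lie in
$\Sigma\cap\Sigma^{-1}=\emptyset$, and $r$ is meromorphic at $0$ and $\infty$. So $r$ is
a symmetric Laurent polynomial, and $m\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}{\bf (ii)}]
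The regular spherical functions form a vector space, which contains $F$ by Theorem
\ref{main} and the triangularity of $\LL$. Let $f\neq0$ be regular, and put
$r=f|_T/\psi$. The exponents of $r$ lie in $\ZZ^n$. The space $E=\CC[\LL]r$ is finite
dimensional, and all elements of $\Pi_0E$ converge on $(\CC^*)^n$.

Fix $\theta\in\mathbb R^n$ with rationally independent coordinates and with
$(\theta,\beta_i)>0$ for all $i$. Let $\nu$ be the exponent of $r$ at which
$(\theta,\cdot)$ is maximal. It suffices to show that $\nu\in\Lambda_n^+$. For then we
can subtract from $f$ an element of $F$ so as to lower this maximum. The process ends,
since $(\theta,\cdot)$ takes only finitely many values on $\Lambda_n^+$ below a given
bound. So we fix $i$ and prove that $(\nu,\beta_i)\geq0$.

Choose $s>0$ such that $\theta'=\theta-s\beta_i$ is orthogonal to $\beta_i$. Then
$(\theta',\beta_j)>0$ for $j\neq i$. Let $\nu'$ be an exponent of $r$ at which
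$(\theta',\cdot)$ is maximal, and take it to be the largest exponent of $r$ on the line
$\nu'+\ZZ\beta_i$. From $(\theta,\nu-\nu')\geq0\geq(\theta',\nu-\nu')$ we get
$(\nu,\beta_i)\geq(\nu',\beta_i)$.

Let $\pi$ be the map which keeps only the terms of a series with exponents on this line.
Every exponent of an element of $E$ is dominated by an exponent of $r$. By the choice of
$\nu'$ we therefore have $0\neq\pi E\subseteq u^{\nu'}\CC[[w_i]]$. For the same reason,
$\pi$ intertwines $\LL$ and $\Pi_0$ on $E$ with their reductions $\LL^{(i)}$ and
$\Pi_0^{(i)}$, obtained by setting $w_j=0$ for $j\neq i$.

Hence $\pi E$ contains an eigenfunction $u^{\nu''}G(w_i)$ of $\LL^{(i)}$, with $G(0)=1$
and $\nu''\in\nu'-\ZZ_{\geq0}\beta_i$, and the series $\Pi_0^{(i)}G$ is entire. As
$(\nu',\beta_i)\geq(\nu'',\beta_i)$, it is enough to show that $l=(\nu'',\beta_i)$ is
nonnegative.

Let $i<n$, and put $s_k=\ta t^{n-k}p^{\nu_k''}$. Then $\Pi_0^{(i)}=(pw_i;p)_\infty$, and
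$A^0$ reduces to zero. On $\CC[[w_i]]$ one finds
\[
u^{-\nu''}\LL^{(i)}u^{\nu''}=(s_{i+1}+s_i^{-1})\mathcal M
+\sum_{k\neq i,i+1}(s_k+s_k^{-1}),
\]
with $\mathcal M$ as in Lemma \ref{A}. Since $s_is_{i+1}\in abcd\,t^{2(n-i)-1}p^\ZZ$, the
coefficient of $\mathcal M$ is nonzero by \eqref{H}. So Lemma \ref{A} gives $l\geq0$.

Let $i=n$. Then $A_k^\pm$ reduces to a constant for $k<n$, and $A_n^\pm$ reduces to
$\ta^{-1}A(u_n^{\pm1})$. Also $\Pi_0^{(n)}=(pw_n/b,pw_n/c;p)_\infty$. So Lemma \ref{B}
applies to $u_n^lG(u_n^{-1})$ and gives $l\geq0$.
\end{proof}

\subsection{Two exceptional cases.}
Both examples have $n=1$, $0<q<1$ and real parameters. They can be chosen with
$\kappa_1\geq|\kappa_2|$, the inequality imposed in \cite{OS}.

\begin{rema}
The modules in Theorem \ref{main}{\bf (iv)} cannot always be simple highest weight
modules. Let $2\kappa_1\in\ZZ_{\geq0}$ and $\kappa_1+\kappa_2\notin\ZZ$. If $f_0$ were a
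matrix coefficient of such a module, then by Lemma \ref{one} its highest weight would be
$(\kappa_1,-\kappa_1)$. The module would then be finite dimensional. But
$u^{-\zeta}\psi$ has a pole at $u=a$, so it is not a finite sum.
\end{rema}

\begin{rema}
Theorem \ref{regular}{\bf (ii)} is false without \eqref{H}. Let $2\kappa_1\notin\ZZ$ and
$\sigma'=\tau'=0$. Then $a=-q$ and $d=q$, so that $A(u)=(1-bu)(1-cu)/(1-u^2)$. By Lemma
\ref{HC} there is a solution $r=u^{-1}+\cdots$ of \eqref{AW}. The equation takes the form
\[
(1-bu)(1-cu)\,r(pu)=Q(u)\,r(u)+(u-b)(u-c)\,r(u/p),
\]
with $Q$ a polynomial of degree at most two. The coefficients of $r$ obey a three-term
recurrence with bounded coefficients, so $r$ converges near $\infty$. The equation then
continues $\Pi_0r$ holomorphically to $\CC^*$. Hence $\psi r$ is the radial part of a
regular spherical function which does not lie in $F$. Theorems \ref{main} and
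\ref{ground} hold in this case as in all others.
\end{rema}

\end{document}
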